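\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rem}{\mathit{rem}}
\newcommand{\ptr}{\mathit{ptr}}
\newcommand{\step}{\mathit{step}}
\newcommand{\col}{\mathit{col}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Acyc}{\mathrm{Acyc}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\poly}{\mathrm{poly}}
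\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}

\begin{frontmatter}

\title{On Complexity and Semilinearity of Arbitrary Fusion Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusion grammars generate hypergraphs by copying components and fusing complementary hyperedges. In the first part of the paper, we prove that their membership problem is decidable with no restriction on markers and connectors: it is in EXPSPACE and is NEXPTIME-hard. For grammars without markers and connectors, we show that membership is NEXPTIME-complete and that every generated language is in NP. Non-emptiness is shown to be EXPTIME-complete.
\\
In the second part, we prove Parikh's theorem for all fusion grammars. The main tool of both parts is a rewiring theorem, obtained from the invariant theory of $\mathfrak{gl}(r|r)$, which gives bounded pathwidth to any network of tiles with acyclic pointers while keeping its multiset of tiles.
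\end{abstract}

\end{frontmatter}

\section{Introduction}

Fusion grammars, due to Kreowski, Kuske and Lye \cite{KKL}, are a model of hypergraph generation motivated by DNA computing. A derivation copies connected components of a start hypergraph and fuses hyperedges with complementary labels. Two fused hyperedges vanish, and their attachment vertices are glued position by position. A component of the result is accepted if it has no fusion label left and carries a \emph{marker}. Its markers and \emph{connectors} are then erased. Fusions may fold a component onto itself or disconnect it, and so the formalism goes beyond hyperedge replacement.

The following is known about its decision problems. Lye decided non-emptiness for connection-preserving grammars, and membership for those that are also substantial (see \cite{Lye} and the account in \cite{Psh}). Pshenitsyn \cite{Psh} placed two problems in NEXPTIME: non-emptiness for all grammars, and membership for grammars without markers and connectors. He decided membership when a computable bound on the number of markers and connectors is supplied, and he proved Parikh's theorem for connection-preserving grammars. Later he showed that membership is EXPTIME-hard \cite{PshHR}. Decidability of membership in general, Parikh's theorem in general, and the complexity of individual languages are left open in \cite{Psh}. We obtain the following results.
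\begin{enumerate}
\item Membership is decidable for arbitrary fusion grammars. It is in EXPSPACE, and each generated language lies in the counting hierarchy $\mathrm{CH}\subseteq\mathrm{PSPACE}$ (Section~\ref{ssec_mem}).
\item Without markers and connectors, membership is NEXPTIME-complete and each generated language is in NP (Sections~\ref{ssec_upper}, \ref{ssec_lower}).
\item Non-emptiness is EXPTIME-complete (Sections~\ref{ssec_upper}, \ref{ssec_lower}).
\item The Parikh image of the language of every fusion grammar is effectively semilinear (Section~\ref{sec_parikh}).
\end{enumerate}
We do not determine the exact complexity of unrestricted membership, which we locate between NEXPTIME and EXPSPACE.

The obstacle identified in \cite{Psh} is that erased hyperedges may be unboundedly many, and all their attachment vertices must be glued to prescribed vertices. This amounts to several connectivity requirements on one and the same set of fusions. We express them as acyclicity of a system of pointers. We then show that an acyclic system can be rewired, using the same pieces, into one that a finite automaton can check.

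Several ingredients come from earlier work. Colourings, evidence paths and squeezing are from \cite{Psh}, and the balancing of complementary labels is Lye's quantitative argument. Repeated attachment vertices are the source of hardness already in \cite{PshHR}. Determinants are a classical way to express connectivity; see \cite{BCKN} for algorithmic uses. Our choice of a maximal square Young diagram imitates Kemer's method for polynomial identities \cite{Kemer}. The closest work outside graph grammars is that of Je\.z, Michaliszyn and Witkowski \cite{JMW}, who decide finite satisfiability of two-variable logic with arbitrarily many successor relations in 2EXPSPACE. That problem also involves simultaneous connectivity requirements, and bare decidability of membership may well be reducible to it. We do not use their result.

The rest of the paper has four sections.
\begin{itemize}
\item Section~\ref{sec_prelim} defines fusion grammars and tile systems and states the algebraic facts we cite.
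\item Section~\ref{sec_dec} contains the rewiring theorem and the complexity results.
\item Section~\ref{sec_parikh} proves Parikh's theorem.
\item Section~\ref{sec_concl} discusses the remaining gap.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic Notation}
\begin{enumerate}
\item We write $[m]=\{1,\dots,m\}$. For a vector $n$ of natural numbers, $|n|$ is the sum of its entries.
\item A set of such vectors is \emph{semilinear} if it is a finite union of sets $v+\Nat v_1+\dots+\Nat v_j$. The Parikh image of a regular language is effectively semilinear \cite{Parikh}. Semilinear sets are effectively closed under intersection and under linear maps with coefficients in $\Nat$ \cite{GS}.
\item Feasibility of a system of linear inequalities is in P over the rationals and in NP over the integers \cite{Schrijver}.
\end{enumerate}

\subsection{Hypergraphs and Fusion Grammars}
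\begin{enumerate}
\item Each label has a positive integer \emph{type}. A \emph{hypergraph} $H$ has finite sets $V_H$ of vertices and $E_H$ of hyperedges. Each hyperedge $e$ has a label and an attachment word $att(e)\in V_H^*$, whose length is the type of the label. Vertices may repeat in $att(e)$.
\item A pair $(e,j)$ with $j\in[|att(e)|]$ is an \emph{incidence at} the vertex $att(e)(j)$. The \emph{size} $\|H\|$ is the number of vertices plus the number of incidences. The set of connected components of $H$ is $\mathcal C(H)$.
\item A \emph{fusion grammar} $FG=(Z,F,T,\mathcal M,\mathcal K)$ consists of a start hypergraph $Z$ and disjoint alphabets of fusion labels, terminals, markers and connectors. Each $A\in F$ has a complement $\overline A$ of the same type, which is also called a fusion label. We call the labels in $T\cup\mathcal M\cup\mathcal K$, and the hyperedges carrying them, \emph{inert}. Throughout, $z=\|Z\|$.
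\item Let $P$ be a set of disjoint pairs $\{e,\overline e\}$ of hyperedges of $H$ with complementary labels. Let $\equiv_P$ be the least equivalence relation with $att(e)(j)\equiv_P att(\overline e)(j)$ for all these pairs and all $j$. The \emph{fusion} $H/P$ is obtained by deleting the paired hyperedges and identifying equivalent vertices.
\item A derivation starts from $Z$ and repeatedly copies components or fuses hyperedges. All copying can be done first, at the price of additional components in the result (\cite[Corollary~1]{KKL}, as corrected in \cite[Proposition~1]{Psh}). Thus the components of derivable hypergraphs are exactly the components of the hypergraphs $Z'/P$, where $Z'$ is a disjoint union of copies of members of $\mathcal C(Z)$. Let $\mathcal Y(FG)$ be the class of those components that have only inert labels. We identify isomorphic hypergraphs.
\item Let $\rem(Y)$ be $Y$ with its marker and connector hyperedges deleted and all its vertices kept. The generated language is
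\[
L(FG)=\{\rem(Y)\mid Y\in\mathcal Y(FG),\ Y\text{ has a marker}\}.
\]
\item For a grammar \emph{without markers and connectors}, the language is $\mathcal Y(FG)$. Attaching a marker of type $1$ to every vertex of $Z$ turns it into an equivalent grammar of the general kind.
\end{enumerate}

\subsection{Tile Systems}

\begin{definition}
Let $\Gamma$ be a finite set of \emph{sorts}, each with a positive \emph{arity}. A \emph{tile} has finitely many \emph{ports}, each of which is a \emph{plug} or a \emph{socket} of some sort. A port $p$ whose sort has arity $a$ has \emph{pins} $(p,1),\dots,(p,a)$. The tile also has a \emph{pointer function} $\ptr$, which sends each of its pins to one of its pins or to $\bot$.

A \emph{tile system} $\mathcal S$ is a finite indexed family $\mathcal T$ of tiles over $\Gamma$. Let $k\ge1$ bound all arities and the number of pins of every tile. The \emph{size} of $\mathcal S$ is $s=|\Gamma|+|\mathcal T|+4^k$.
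\end{definition}

\begin{enumerate}
\item A \emph{network} with \emph{count} $n\in\Nat^{\mathcal T}$ consists of $n(t)$ copies of each tile $t$ and a sort-preserving bijection from their plugs to their sockets. Matched ports $p,p'$ form a \emph{link}, and the pins $(p,j)$ and $(p',j)$ are \emph{mates}.
\item Let $\step(\pi)$ be the mate of $\ptr(\pi)$, or $\bot$ if $\ptr(\pi)=\bot$. The network is \emph{acyclic} if iterating $\step$ leads from every pin to $\bot$. The set of counts of acyclic networks is $\Acyc(\mathcal S)$.
\item A network is \emph{$(b,w)$-narrow} if its copies can be split into groups $B_1,\dots,B_l$ of at most $b$ copies each so that, for every $i$, at most $w$ links join $B_1\cup\dots\cup B_i$ to the other groups.
\end{enumerate}

\begin{example}
Take one sort of arity $2$. Let $t$ have a socket $p$ and a plug $p'$. Put $\ptr(p,1)=(p',2)$ and $\ptr(p,2)=(p',1)$, and send the pins of $p'$ to $\bot$. Let $t_0$ differ from $t$ only in that $\ptr(p,2)=\bot$. A network with one copy of $t_0$ and $j$ copies of $t$ is acyclic exactly when it forms a single ring and $j$ is even. So balancing plugs against sockets does not guarantee acyclicity.
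\end{example}

\subsection{Super Tensors}

Vector spaces are complex and $\mathbb Z/2$-graded, and interchanging two odd vectors produces a sign. Homomorphisms and invariants are even. The contraction of even tensors along a diagram does not depend on the order in which they are listed. We write $\str$ for the supertrace and $\Sym(V)$ for the free supercommutative algebra on $V$. The space $\CC^{p|q}$ has even dimension $p$ and odd dimension $q$. For a partition $\lambda$ of $M$, let $I_\lambda$ be the corresponding minimal two-sided ideal of $\CC[S_M]$.

\begin{proposition}[Sergeev \cite{Sergeev}, Berele and Regev \cite{BR}]\label{prop_sw}
Let $V=\CC^{p|q}$.
\begin{enumerate}
\item The $\mathfrak{gl}(V)$-invariants in a tensor product of copies of $V$ and $V^*$ are spanned by the complete pairings of the factors $V$ with the factors $V^*$.
\item The kernel of the action of $\CC[S_M]$ on $V^{\otimes M}$ is the sum of the $I_\lambda$ with $\lambda_{p+1}>q$.
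\item Let $p=q=r$, and let $e\in\CC[S_{r^2}]$ be a primitive idempotent of the $r\times r$ square shape. Then $eV^{\otimes r^2}$ is a simple $\mathfrak{gl}(V)$-module with character $\prod_{i,j\in[r]}(x_i+y_j)$. Here the $x_i$ and the $y_j$ are the weights of the even and the odd basis vectors.
\end{enumerate}
\end{proposition}

\begin{proposition}[Derksen \cite{Derksen}]\label{prop_derksen}
Let $G$ be a complex reductive group of dimension $m$, defined in $\CC^a$ by equations of degree at most $h$. Let $W$ be an ordinary faithful representation of $G$ whose matrix entries are polynomials of degree at most $d$. Then $\CC[W]^G$ is generated in degrees at most $\max\{2,\frac38\dim W\cdot(h^{a-m}d^m)^2\}$.
\end{proposition}

\section{Decidability Results}\label{sec_dec}

\begin{problem}[MEM]
Given a fusion grammar $FG$ and a hypergraph $X$, decide whether $X\in L(FG)$.
\end{problem}
\begin{problem}[$\mathrm{MEM}_0$]
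The same for grammars without markers and connectors. (This is the problem called MEM in \cite{Psh}.)
\end{problem}
\begin{problem}[NE]
Given a fusion grammar $FG$, decide whether $L(FG)\neq\emptyset$.
\end{problem}

\begin{theorem}\label{th_mem}
MEM is decidable in space $(\|X\|+2)^{O(z)}$, hence in EXPSPACE. Every $X\in L(FG)$ can be derived from at most $2^{(\|X\|+2)^{O(z)}}$ copies of components of $Z$. For each fixed grammar, $L(FG)\in\mathrm{CH}$.
\end{theorem}

\begin{theorem}\label{th_mem0}
$\mathrm{MEM}_0$ is NEXPTIME-complete, and hence MEM is NEXPTIME-hard. For each fixed grammar without markers and connectors, $L(FG)\in\mathrm{NP}$.
\end{theorem}

\begin{theorem}\label{th_ne}
NE is EXPTIME-complete.
\end{theorem}

Theorem~\ref{th_mem} and Parikh's theorem both rest on the following rewiring theorem.

\begin{theorem}\label{th_narrow}
From a tile system $\mathcal S$ of size $s$ one can compute a number $b=2^{O(s^5)}$ such that every $n\in\Acyc(\mathcal S)$ is the count of a $(b,2s^4)$-narrow acyclic network.
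\end{theorem}

\subsection{From Derivations to Networks}\label{ssec_enc}

\begin{construction}\label{con_tiles}
Let $U$ be a finite non-empty set of colours, and let $\circ\notin U$ be the colour \emph{white}. A \emph{colouring} of $C\in\mathcal C(Z)$ is a map $\col:V_C\to U\cup\{\circ\}$ under which no inert hyperedge has both white and non-white attachment vertices. A hyperedge is \emph{visible} if it has a non-white attachment vertex.

The ports are the visible hyperedges with fusion labels. Such a hyperedge $e$ is a plug if its label is $A\in F$ and a socket if its label is $\overline A$. In both cases its sort is $(A,\col(att(e)))$ and its pins are its incidences.

A tile of the system $\mathcal S(Z,U)$ is a triple $(C,\col,g)$, where $g$ assigns to each non-white vertex $v$ either a pin at $v$ or $\bot$. If $g(v)=\bot$, then $v$ is a \emph{root}. The pointer function sends the pins at a non-white vertex $v$ to $g(v)$, and the pins at white vertices to $\bot$.
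\end{construction}

A component has at most $(|U|+1)^z$ colourings and at most $2^z$ choices of $g$ for each of them. We can take $k=z$. Hence $\mathcal S(Z,U)$ has size $(|U|+2)^{O(z)}$.

Given a count $n$, let $\rt_u(n)$ be the total number of roots of colour $u$. Let $Y(n)$ be the following hypergraph on the vertex set $U$: each visible inert hyperedge $e$ of each copy contributes a hyperedge with the same label, attached to $\col(att(e))$. The numbers $\rt_u(n)$ and the multiplicities of hyperedges in $Y(n)$ are linear in $n$.

\begin{lemma}\label{lem_enc}
Let $Y$ be a connected hypergraph with inert labels and vertex set $U$. Then $Y\in\mathcal Y(FG)$ if and only if $Y=Y(n)$ for some $n\in\Acyc(\mathcal S(Z,U))$ with $\rt_u(n)=1$ for all $u\in U$. For every such $n$, the hypergraph $Y$ is derivable from $|n|$ copies.
\end{lemma}
\begin{proof}
Let $Y$ be a component of $Z'/P$, so that the elements of $U$ are $\equiv_P$-classes. Colour a vertex of $Z'$ by its class if that class is in $U$, and white otherwise. This is a colouring because $Y$ is a component. Every port is fused, since $Y$ has no fusion labels, and fused hyperedges have the same colour word. So the pairs in $P$ link all the ports.

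Call two vertices neighbours if they carry mated pins. Each class $u\in U$ is connected under this relation. Choose a root in $u$. For every other $v\in u$, let $g(v)$ be a pin at $v$ whose mate is at a vertex closer to the root. The resulting network is acyclic, and its count is as required.

Conversely, take an acyclic network with such a count $n$. Let $Z'$ be the union of the underlying components, and let $P$ be the set of links. Colours are constant on $\equiv_P$-classes. If a non-white vertex $v$ is not a root, iterating $\step$ from $g(v)$ stays in the class of $v$ and arrives at a root. There is one root of each colour, so the vertices of each colour $u\in U$ form exactly one class. The unfused hyperedges meeting these classes are the visible inert ones, and they meet no other class. Thus $Y(n)$ is a component of $Z'/P$.
\end{proof}

\subsection{Narrow Networks}\label{ssec_narrow}

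In this subsection we prove Theorem~\ref{th_narrow}. The plan is to write acyclicity as a tensor contraction and then to factor the contraction into pieces of bounded degree. Rings of superinvariants need not be finitely generated, so we first pass to a space on which classical finite generation applies.

Let the tile $t$ have $\alpha_t$ plugs and $\beta_t$ sockets. A \emph{diagram} with count $n$ is an arbitrary bijection $\sigma$ from the plugs to the sockets of the copies, regardless of sorts. Given even tensors $x_t\in V^{\otimes\alpha_t}\otimes(V^*)^{\otimes\beta_t}$, we write $\sigma(x)$ for their contraction along $\sigma$.

\begin{lemma}\label{lem_tensor}
There are a space $V$ of total dimension at most $s^2$ and even tensors $x_t$ such that $\sigma(x)=1$ if $\sigma$ is an acyclic network, and $\sigma(x)=0$ for all other diagrams. In a suitable basis, the $x_t$ have entries in $\{0,\pm1\}$, and their non-zero entries can be listed in time $\poly(s)$.
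\end{lemma}
\begin{proof}
Let $\Lambda=\CC1\oplus\CC\theta$ with $\theta$ odd. For a finite set $\Pi$, the space $\Lambda^{\otimes\Pi}$ is the exterior algebra on generators $\theta_\pi$, $\pi\in\Pi$. A map $f:\Pi\to\Pi\cup\{\bot\}$ induces an algebra endomorphism $\widehat f$ by $\theta_\pi\mapsto\theta_{f(\pi)}$, where $\theta_\bot=0$. If $A_f$ is its matrix on the generators, then
\[
\str\widehat f=\sum_j(-1)^j\operatorname{tr}\bigl({\textstyle\bigwedge^j}A_f\bigr)=\det(1-A_f).
\]
If $f$ has no cycle, then $A_f$ is nilpotent and the determinant is $1$. Otherwise, $A_f$ fixes the sum of the generators on a cycle, and the determinant is $0$.

For a sort $\gamma$ of arity $a$, put $V_\gamma=\End(\Lambda)^{\otimes a}$. Identify it with its dual by the pairing $(A,B)\mapsto\str(AB)$. Let $V=\bigoplus_\gamma V_\gamma$; its dimension is at most $|\Gamma|4^k\le s^2$. Let $x_t=\widehat{\ptr}$. This tensor has one factor $\End(\Lambda)$ for each pin, so it has a factor $V_\gamma\subseteq V$ for each plug of sort $\gamma$ and a factor $V_\gamma^*\subseteq V^*$ for each socket of sort $\gamma$.

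Contracting ports of different sorts gives $0$. Contracting a link feeds the output at each of its pins into the input at the mate. For a network we therefore get $\sigma(x)=\str\widehat{\step}$. Finally, $\widehat{\ptr}$ sends each of at most $2^k$ basis monomials to zero or to a signed basis monomial, which gives the last claim.
\end{proof}

For the next two lemmas, fix $1\le r\le s^2$. Put $D=\CC^{r|r}$ and $\g=\mathfrak{gl}(D)=\g_{-1}\oplus\g_0\oplus\g_1$. Here $\g_0=\mathfrak{gl}_r\oplus\mathfrak{gl}_r$, the part $\g_1$ maps odd vectors to even ones, and $\g_{-1}$ maps even vectors to odd ones. With $e$ as in Proposition~\ref{prop_sw}, let
\[
\sP=eD^{\otimes r^2},\qquad \sQ=\End(\sP)=e\End(D^{\otimes r^2})e .
\]
The first lemma reflects the fact that $\sP$ is a typical module in the sense of Kac \cite{Kac}. We include a proof.

\begin{lemma}\label{lem_transfer}
There is an even $\g_0$-invariant functional $\phi$ on $\sQ$ such that, for every finite-dimensional $\g$-module $N$, the map $\mathrm{id}\otimes\phi:(N\otimes\sQ)^{\g}\to N^{\g_0}$ is a bijection.
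\end{lemma}
\begin{proof}
Grade $\sP$ by the number of even tensor factors, so that $\g_i$ shifts the degree by $i$. By the character formula, $\dim\sP=2^{r^2}$ and the component of top degree is a line $\CC v$. Let $v^*\in\sP^*$ take the value $1$ on $v$ and vanish in lower degrees. Put $\phi=v^*\otimes v\in\sP^*\otimes\sP=\sQ^*$. The algebra $\g_0$ acts on $v$ and $v^*$ by opposite characters, so it annihilates $\phi$.

We claim that the submodule $N_0$ generated by $\phi$ is all of $\sQ^*$. Since $\g_1v=0$ and $\sP$ is simple, the Poincar\'e--Birkhoff--Witt theorem gives $\sP=\mathcal U(\g_{-1})v$. Also $\g_{-1}v^*=0$, so $N_0\supseteq v^*\otimes\sP$. The homogeneous $f\in\sP^*$ with $f\otimes\sP\subseteq N_0$ thus span a non-zero submodule of the simple module $\sP^*$. This proves the claim.

Hence $1\mapsto\phi$ defines a surjection $\mathcal U(\g)\otimes_{\mathcal U(\g_0)}\CC\to\sQ^*$. Both sides have dimension $2^{2r^2}$, so it is an isomorphism. By Frobenius reciprocity, evaluation at $\phi$ is a bijection from $\mathrm{Hom}_\g(\sQ^*,N)=(N\otimes\sQ)^\g$ to $N^{\g_0}$.
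\end{proof}

Next, define
\[
W_t=D^{\otimes\alpha_t}\otimes(D^*)^{\otimes\beta_t},\qquad W=\bigoplus_{t\in\mathcal T}W_t,\qquad R=\Sym(W^*).
\]
The algebra $R$ is graded by $\Nat^{\mathcal T}$, with components $R_m=\bigotimes_t\Sym^{m(t)}(W_t^*)$.

\begin{lemma}\label{lem_degree}
The algebra $R^{\g_0}$ is generated by homogeneous elements whose degrees $m$ satisfy $|m|\le b$, where $b=2^{O(s^5)}$ is computable from $s$.
\end{lemma}
\begin{proof}
We have $R^{\g_0}=R^{G}$ for $G=GL_r\times GL_r$. The element $(1,-1)\in G$ acts on $R$ by parity, so $R^G$ lies in the even part $R_{\mathrm{ev}}$. Consider the ordinary faithful representation
\[
W'=W_{\mathrm{even}}\oplus{\textstyle\bigwedge^2}W_{\mathrm{odd}}\oplus\CC^r\oplus\CC^r .
\]
The commutative algebra $R_{\mathrm{ev}}$ is generated by the even variables and the products of two odd variables. It is therefore an equivariant quotient of $\CC[W']$, where the coordinates of the last two summands are sent to zero. The quotient map at most doubles degrees. It is surjective on invariants because $G$ is reductive.

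The group $G$ has dimension $2r^2$. It is defined in $\CC^{4r^2}$ by the quadratic equations $g_1h_1=g_2h_2=1$ on four matrices. The matrix entries of $W'$ have degree at most $2k$. By Proposition~\ref{prop_derksen}, $R^G$ is generated in total degree at most $\dim W'\cdot(4k)^{4r^2}$. This is $2^{O(s^5)}$, since $\dim W'\le s^2(2r)^{2k}+2r$, $r\le s^2$ and $4^k\le s$. Finally, replace the generators by their homogeneous components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_narrow}]
Fix $n\in\Acyc(\mathcal S)$. Its copies have $M$ plugs and $M$ sockets. If $M=0$, make each copy a separate group. Otherwise, number the plugs and the sockets, so that diagrams become elements of $S_M$. Extend $\varphi(\sigma)=\sigma(x)$ linearly to $\CC[S_M]$, with $x$ as in Lemma~\ref{lem_tensor}. Then $\varphi\ne0$, and it suffices to find a narrow diagram on which $\varphi$ does not vanish.

\smallskip\noindent\emph{Step 1: choosing $r$.}
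Let $J_r$ be the sum of the ideals $I_\lambda$ for which $\lambda$ contains the $r\times r$ square. In particular, $J_1=\CC[S_M]$. The value $\varphi(\xi)$ depends only on the action of $\xi$ on $V^{\otimes M}$. Hence $\varphi$ vanishes on $J_{s^2+1}$ by Proposition~\ref{prop_sw}(2). Let $r\le s^2$ be the largest number such that $\varphi$ does not vanish on $J_r$. We use $D,\sQ,W,R$ for this $r$.

By Proposition~\ref{prop_sw}(2), $J_{r+1}$ is the kernel of the action on $D^{\otimes M}$. By the branching rule, $J_r$ is the two-sided ideal generated by $e\in\CC[S_{r^2}]\subseteq\CC[S_M]$. So there are $\sigma,\tau\in S_M$ with
\begin{equation}\label{eq_nonzero}
\varphi(\sigma e\tau)\neq0 .
\end{equation}

\smallskip\noindent\emph{Step 2: generic tensors.}
An element $\xi\in\CC[S_M]$ defines the contraction functional $A\mapsto\str(\xi A)$ on $\bigotimes_tW_t^{\otimes n(t)}=\End(D^{\otimes M})$. Let $[\xi]\in R_n$ be its image in the symmetric algebra. We claim that
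\begin{equation}\label{eq_descend}
[\xi]=0\quad\text{implies}\quad\varphi(\xi)=0 .
\end{equation}
Indeed, let $\overline\xi$ be the average of $\xi$ over all renamings that permute copies of the same tile. Then $\varphi(\overline\xi)=\varphi(\xi)$. If $[\xi]=0$, the symmetrised functional $A\mapsto\str(\overline\xi A)$ is zero. So $\overline\xi$ acts as zero on $D^{\otimes M}$, that is, $\overline\xi\in J_{r+1}$. By the choice of $r$, $\varphi(\overline\xi)=0$.

We also use \emph{open} diagrams. They have $2r^2$ free ends, one for each factor of $\End(D^{\otimes r^2})$, and their strands join ports and free ends in pairs. An open diagram with count $m$ defines an element of $(R_m\otimes\End(D^{\otimes r^2}))^\g$. These elements span this space. This follows from Proposition~\ref{prop_sw}(1), since $R_m$ is a direct summand of $\bigotimes_t(W_t^*)^{\otimes m(t)}$ (compare \cite{PS}).

Put $E_m=(R_m\otimes\sQ)^\g$. Remove $e$ from $\sigma e\tau$, leaving the $r^2$ strands on which it acts cut open. This gives an element $c_0\in(R_n\otimes\End(D^{\otimes r^2}))^\g$ with $[\sigma e\tau]=\str(ec_0)$. Thus
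\begin{equation}\label{eq_trace}
[\sigma e\tau]=\str(c),\qquad\text{where } c=ec_0e\in E_n .
\end{equation}

\smallskip\noindent\emph{Step 3: factorisation.}
Apply Lemma~\ref{lem_transfer} to $N=(\sQ\otimes\sQ)^*$ and its $\g_0$-invariant $\phi\otimes\phi$. We obtain a $\g$-homomorphism $\mu:\sQ\otimes\sQ\to\sQ$ with $\phi\circ\mu=\phi\otimes\phi$. Define a product $*$ on $E=\bigoplus_mE_m$ by multiplying in $R$ and applying $\mu$.

By Lemma~\ref{lem_transfer} again, $\Phi=\mathrm{id}\otimes\phi$ is a degree-preserving bijection $E\to R^{\g_0}$. It satisfies $\Phi(c'*c'')=\Phi(c')\Phi(c'')$. By Lemma~\ref{lem_degree}, $c$ is therefore a linear combination of products
\begin{equation}\label{eq_product}
(\cdots((c_1*c_2)*c_3)*\cdots)*c_l,\qquad c_i\in E_{m_i},\quad |m_i|\le b,\quad \textstyle\sum_i m_i=n .
\end{equation}

\smallskip\noindent\emph{Step 4: back to diagrams.}
Expand each $c_i$ into open diagrams with count $m_i$, and call the copies in them the group $B_i$. Extend $\mu$ to $\End(D^{\otimes r^2})^{\otimes2}$ by applying $A\mapsto eAe$ to both arguments. By Proposition~\ref{prop_sw}(1), the extended map is a linear combination of pairings of its $6r^2$ ends. Expand every occurrence of $\mu$ in this way, and take the supertrace of \eqref{eq_product}.

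Each resulting term is a scalar multiple of $[\rho]$ for a diagram $\rho$ with count $n$; strands that close up without meeting a port only change the scalar. A link of $\rho$ from $B_1\cup\dots\cup B_i$ to a later group passes through one of the $2r^2$ free ends of the $i$-th partial product. Different links use different ends. Hence $\rho$ is $(b,2r^2)$-narrow.

By \eqref{eq_trace}, we now have $[\sigma e\tau]=\sum_j a_j[\rho_j]$ with all $\rho_j$ narrow. By \eqref{eq_descend} and \eqref{eq_nonzero}, some $\varphi(\rho_j)$ is non-zero. By Lemma~\ref{lem_tensor}, this $\rho_j$ is an acyclic network.
\end{proof}

\subsection{Membership Problem for Arbitrary Grammars}\label{ssec_mem}

\begin{lemma}\label{lem_aut}
From $\mathcal S$ one can compute a finite automaton over the alphabet $\mathcal T$ whose language has Parikh image $\Acyc(\mathcal S)$. It has $2^{\poly(s)}$ states, and each transition reads a word of length at most $b$.
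\end{lemma}
\begin{proof}
In a \emph{partial network}, some ports may be \emph{open}, that is, unlinked. There we define $\step(\pi)$ only when $\ptr(\pi)$ is a pin of a linked port. We call the partial network acyclic if $\step$ has no cycle.

The \emph{collapse} of an acyclic partial network is the following tile. Its ports are the open ports. To find the pointer of an open pin, iterate $\step$ as long as possible and then apply $\ptr$; the result is an open pin or $\bot$. A walk enters a partial network only at an open pin, and it continues as the collapse prescribes. Hence replacing an acyclic partial network by its collapse inside a larger one changes neither the acyclicity nor the collapse of the larger one.

Put $w=2s^4$. The states are the tiles over $\Gamma$ with at most $w$ ports, up to isomorphism. There are at most $(w+1)(2s)^w(wk+1)^{wk}$ of them. For $j\le b$, a transition from $q$ to $q'$ reads $t_1\dots t_j$ if $q$ and copies of $t_1,\dots,t_j$ can be linked into an acyclic partial network with collapse $q'$. The tile without ports is the initial and the final state.

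By induction along a run, the current state is the collapse of an acyclic partial network on the letters read so far. So an accepted word yields an acyclic network. Conversely, a $(b,w)$-narrow acyclic network yields an accepting run through the collapses of $B_1\cup\dots\cup B_i$. Theorem~\ref{th_narrow} completes the proof.
\end{proof}

The automaton will bound the size of a witness. To check a witness in small space, we count networks instead of building one.

\begin{lemma}\label{lem_count}
Given $\mathcal S$ and $n$ in binary, one can decide whether $n\in\Acyc(\mathcal S)$ in space polynomial in $s+\log(|n|+2)$. This test is also in CH with respect to the same parameter.
\end{lemma}
\begin{proof}
Reject if the numbers of plugs and sockets differ. Otherwise, by Lemma~\ref{lem_tensor}, the number of acyclic networks on a fixed set of copies with count $n$ is $\nu(n)=\sum_\sigma\sigma(x)$.

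The sum of all contractions is invariant under permuting the factors $V$ and under permuting the factors $V^*$. It therefore descends to a functional $\ell$ on $\Sym(V\oplus V^*)$. Take the basis $(y_i)$ of $V$ from Lemma~\ref{lem_tensor} and its dual basis $(y_i^*)$. Then
\[
\ell\Bigl(\prod_i(y_i^*y_i)^{a_i}\Bigr)=\prod_ia_i!\qquad(a_i\le1\text{ for odd }y_i),
\]
and $\ell$ vanishes on monomials in which some $y_i$ and $y_i^*$ have different exponents.

The image of $x_t$ in this algebra is a sum $\sum_j h_{t,j}$ of at most $2^k$ signed even monomials. These commute, so
\begin{equation}\label{eq_count}
\nu(n)=\sum_{(a_{t,j})}\ \prod_t\frac{n(t)!}{\prod_ja_{t,j}!}\cdot\ell\Bigl(\prod_{t,j}h_{t,j}^{a_{t,j}}\Bigr),
\end{equation}
where the sum is over the families of natural numbers with $\sum_ja_{t,j}=n(t)$ for all $t$. Each family has polynomially many bits. The last factor is zero or a signed product of factorials of numbers at most $k|n|$. Its sign and these numbers are computable in polynomial time, because a non-zero monomial contains each odd variable at most once.

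We have $\nu(n)\le(k|n|)!$. So if $\nu(n)\ne0$, then $\nu(n)$ is non-zero modulo some prime $p>k|n|$ with $O(\log(k|n|+2))$ bits. We try all such primes and evaluate \eqref{eq_count} modulo each of them in polynomial space.

For the last claim, the integer sequences whose signs and bits are computable in CH are closed under sums and products of exponentially many terms, and under integer division \cite{Buergisser}. These operations suffice to evaluate \eqref{eq_count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_mem}]
If $X$ has no vertices, reject. Otherwise, put $U=V_X$ and $\mathcal S=\mathcal S(Z,U)$. By Lemma~\ref{lem_enc}, $X\in L(FG)$ if and only if some $n\in\Acyc(\mathcal S)$ satisfies the following condition:
\begin{itemize}
\item[$(\star)$] $\rt_u(n)=1$ for all $u\in U$, the hypergraph $Y(n)$ is connected and has a marker, and $\rem(Y(n))=X$.
\end{itemize}

Suppose such an $n$ exists. Take an accepting run of the automaton from Lemma~\ref{lem_aut} with Parikh image $n$. In $Y(n)$, select one marker and at most $|U|-1$ hyperedges that connect all vertices. Call an occurrence of a letter \emph{essential} if it contributes a root, a terminal hyperedge of $Y(n)$, or a selected hyperedge. There are at most $2\|X\|$ essential occurrences.

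The transitions that read them divide the run into at most $2\|X\|+1$ stretches. Delete loops from each stretch until it repeats no state. The new run is accepting and retains all essential occurrences. So its Parikh image $n'$ lies in $\Acyc(\mathcal S)$ and satisfies $(\star)$. Moreover,
\[
|n'|\le(2\|X\|+1)\cdot2^{\poly(s)}\le2^{(\|X\|+2)^{O(z)}} .
\]
By Lemma~\ref{lem_enc}, this gives the bound on the number of copies.

The algorithm goes through all vectors $n$ within this bound, written in binary. It checks $(\star)$ from the multiplicities of hyperedges, and it checks $n\in\Acyc(\mathcal S)$ by Lemma~\ref{lem_count}. This takes space $(\|X\|+2)^{O(z)}$. For a fixed grammar, the vector $n$ has polynomially many bits. Guessing it and running a test in CH stays within CH.
\end{proof}

\begin{remark}
It is asked in \cite{Psh} whether every fusion grammar admits a computable bound on the number of markers and connectors needed to derive $X$. Theorem~\ref{th_mem} gives the bound $2^{\poly(\|X\|)}$ for each fixed grammar. It is also asked there whether a fusion grammar can generate a PSPACE-complete language. By Theorem~\ref{th_mem}, this would imply $\mathrm{CH}=\mathrm{PSPACE}$.
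\end{remark}

\subsection{Upper Bounds for $\mathrm{MEM}_0$ and NE}\label{ssec_upper}

For these two problems, linear constraints suffice. We keep the colourings, ports and notation of Section~\ref{ssec_enc} and drop the pointers.

\begin{lemma}\label{lem_mem0}
$\mathrm{MEM}_0$ is decidable in nondeterministic time $(\|X\|+2)^{O(z)}$.
\end{lemma}
\begin{proof}
We may assume that $X$ is non-empty and connected. Put $U=V_X$ and $q=\|X\|$. Let $\deg(u)$ be the number of incidences at $u$ in $X$.

A \emph{flow tile} is a coloured component together with a set of non-white vertices, called roots, and a map $f$ from its pins to the integers in $[-q,q]$. At each vertex $v$ of colour $u\in U$ we require
\begin{equation}\label{eq_flow}
\sum_{\pi\text{ at }v}f(\pi)=
\begin{cases}
i(v)-\deg(u)&\text{if $v$ is a root},\\
i(v)&\text{otherwise},
\end{cases}
\end{equation}
where $i(v)$ is the number of incidences of terminal hyperedges at $v$. Refine the sort of a plug by the values of $f$ on its pins, and the sort of a socket by the values of $-f$.

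We claim that $X\in L(FG)$ if and only if some count $n$ of flow tiles has equally many plugs and sockets of each refined sort, one root of each colour, and $Y(n)=X$. This is an integer linear system of size $(q+2)^{O(z)}$, so the claim implies the lemma.

Given a derivation, choose colours, roots and pointers as in Lemma~\ref{lem_enc}. Send one unit from each visible terminal incidence along the pointers to the root. Let $f(\pi)$ be the amount that leaves through $\pi$ minus the amount that enters through it. Then $|f|\le q$, mates have opposite values, and \eqref{eq_flow} holds.

Conversely, given $n$, link the ports in any way that respects refined sorts, and fuse the links. Sum \eqref{eq_flow} over a class of colour $u$. The left-hand sides cancel, so a class without a root has no terminal incidences. Hence all visible terminal hyperedges are attached only to the $|U|$ classes of the roots. No other hyperedge meets these classes, so they form a component isomorphic to $X$.
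\end{proof}

\begin{lemma}\label{lem_ne}
NE is in EXPTIME.
\end{lemma}
\begin{proof}
Take $U=\{u\}$. Introduce a non-negative variable for each coloured component. Require that plugs and sockets of each sort are balanced and that there is at least one visible marker.

If an accepted component exists, colour the vertices in its classes by $u$ and all others white. This gives a solution. Conversely, a rational solution can be multiplied by a positive integer to make it integral. Link the ports of the resulting copies in any sort-preserving way and fuse them. The non-white classes meet only visible inert hyperedges, and these meet only non-white classes. So the component of a visible marker is accepted.

Thus NE reduces to feasibility of a rational linear system of size $2^{O(z)}$.
\end{proof}

\subsection{Lower Bounds}\label{ssec_lower}

Both reductions use one encoding.

\begin{construction}\label{con_clause}
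An \emph{atom} is an expression $B(t_1,\dots,t_m)$, where $B$ is a fusion label of type $m+2$ and each $t_i$ is a variable or one of the constants $0,1$. A \emph{clause} is a non-empty list of atoms. We turn it into a connected hypergraph whose vertices are $0$, $1$ and its variables. Each atom becomes a $B$-labelled hyperedge attached to $0\,1\,t_1\dots t_m$.

The hypergraph $Z$ will be the union of the hypergraphs of several clauses. One of them, the \emph{start clause}, will carry additional hyperedges that never fuse.

An \emph{assembly} is a finite multiset of instances of the clauses, with bits substituted for the variables, together with a perfect matching of their atoms. Matched atoms must have the form $B(\mathbf c)$ and $\overline B(\mathbf c)$.
\end{construction}

\begin{lemma}\label{lem_assembly}
\leavevmode
\begin{enumerate}
\item Fusing according to an assembly removes all atoms and never identifies a vertex $0$ with a vertex $1$.
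\item Let $C_0$ be a copy of the start clause in $Z'$. Suppose that its vertices $0$ and $1$ remain distinct in $Z'/P$, and that no atom remains attached to its vertex $0$. Then the copies joined to $C_0$ by chains of fusions can be instantiated to form an assembly.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), only vertices with the same bit are identified. In (2), the vertices $0$ of all these copies lie in one class, and their vertices $1$ lie in another. Every atom of these copies meets the first class, so it is fused. Assign $0$ to the variables in the first class and $1$ to all others. Fused atoms then have equal arguments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ne}]
In view of Lemma~\ref{lem_ne}, it remains to prove hardness. It is EXPTIME-complete to decide whether a given Datalog program over the domain $\{0,1\}$ derives a given nullary goal \cite{DEGV}.

Turn each rule $B_0(\mathbf t_0)\leftarrow B_1(\mathbf t_1),\dots,B_j(\mathbf t_j)$, where $j\ge0$, into the clause $\overline{B_0}(\mathbf t_0),B_1(\mathbf t_1),\dots,B_j(\mathbf t_j)$. The start clause consists of the goal. Attach a marker of type $1$ to its vertex $0$. To its vertex $1$, attach a hyperedge of type $1$ with a new fusion label whose complement occurs nowhere.

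A proof tree of the goal is an assembly. By Lemma~\ref{lem_assembly}(1), after fusion the marker and its vertex form an accepted component.

Conversely, suppose a component is accepted. It cannot contain the new fusion label, so Lemma~\ref{lem_assembly}(2) applies to a copy $C_0$ that supplies one of its markers. In the resulting assembly, pass from each unbarred atom to the instance containing its partner. Every instance has at most one barred atom, and $C_0$ has none. So the instances reachable from $C_0$ form a finite tree, which is a proof of the goal.
\end{proof}

\begin{remark}
The doubly exponential bound on the number of copies in Theorem~\ref{th_mem} cannot be reduced to a single exponential. Let $\Next$ be the non-cyclic successor relation on $m$-bit numbers, which is given by $m$ facts with variables. Take the fact $B(1\dots1)$ and the rule $B(\mathbf x)\leftarrow\Next(\mathbf x,\mathbf x'),B(\mathbf x'),B(\mathbf x')$, and let the goal follow from $B(0\dots0)$. Every proof tree has at least $2^{2^m-1}$ nodes. So every accepted component of a hypergraph $Z'/P$ needs that many copies in $Z'$.
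\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_mem0}]
The upper bounds follow from Lemma~\ref{lem_mem0}. For hardness, we use the following NEXPTIME-complete problem \cite[Section~6.1]{BGG}. The input is a finite set $\Delta$, relations $H,V\subseteq\Delta^2$ and a word $d_0\dots d_{m-1}\in\Delta^m$. The question is whether there is a tiling $\tau:(\mathbb Z/2^m)^2\to\Delta$ such that
\[
(\tau(x,y),\tau(x+1,y))\in H,\qquad(\tau(x,y),\tau(x,y+1))\in V,\qquad\tau(j,0)=d_j\quad(j<m).
\]

Write $\langle j\rangle$ for the $m$-bit code of $j$. Let $\mathbf x,\mathbf y,\mathbf x',\mathbf y'$ be $m$-tuples of variables. We take the following clauses.
\begin{enumerate}
\item The start clause consists of $G_0()$ and the atoms $K_{d_j}(\langle j\rangle,\langle0\rangle)$ for $j<m$. It also carries a terminal edge labelled $a$ from $0$ to $1$.
\item For $0\le j<2m$, the clause $\overline{G_j}(u_1\dots u_j),\ G_{j+1}(u_1\dots u_j0),\ G_{j+1}(u_1\dots u_j1)$.
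\item For $0\le j<m$, the clause $\overline{\Next}(u_1\dots u_j01\dots1,\ u_1\dots u_j10\dots0)$, where both arguments have length $m$. We also take the clause $\overline{\Next}(1\dots1,\ 0\dots0)$.
\item For $(d,d')\in H$ and $(d,d'')\in V$, the clause
\[
\overline{G_{2m}}(\mathbf x,\mathbf y),\ \Next(\mathbf x,\mathbf x'),\ \Next(\mathbf y,\mathbf y'),\ \overline{H_d}(\mathbf x,\mathbf y),\ \overline{V_d}(\mathbf x,\mathbf y),\ H_{d'}(\mathbf x',\mathbf y),\ V_{d''}(\mathbf x,\mathbf y'),
\]
and a variant of it with the additional atom $\overline{K_d}(\mathbf x,\mathbf y)$.
\end{enumerate}
Let $X$ be a single $a$-labelled edge between two distinct vertices. By Lemma~\ref{lem_assembly}, $X$ is generated if and only if there is an assembly with exactly one start clause. Indeed, in part (2) of that lemma, a second start clause would put a second $a$-edge into the component.

Consider such an assembly. By induction on $j$, each atom $G_j(\mathbf c)$ with $\mathbf c\in\{0,1\}^j$ occurs in it exactly once. So each cell $(x,y)$ has exactly one instance of a clause from item~4. Let $\tau(x,y)$ be its parameter $d$. The atoms $\Next$ force $x'=x+1$ and $y'=y+1$ modulo $2^m$. Matching the atoms $H_{d'}$ and $V_{d''}$ forces $d'=\tau(x+1,y)$ and $d''=\tau(x,y+1)$. Matching the atoms $K_{d_j}$ forces $\tau(j,0)=d_j$. Thus $\tau$ is a tiling.

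Conversely, a tiling determines these parameters for every cell. Use the variant clause exactly at the cells $(j,0)$ with $j<m$, and add the required instances from items~1--3. All atoms can then be matched. The reduction takes polynomial time, and $X$ is fixed.
\end{proof}

\section{Parikh's Theorem for Arbitrary Fusion Grammars}\label{sec_parikh}

The \emph{Parikh image} $\psi(X)\in\Nat^T$ of a hypergraph records the number of its hyperedges with each terminal label. The next theorem was proved in \cite{Psh} under the assumption that no fusion causes a disconnection.

\begin{theorem}\label{th_parikh}
For every fusion grammar $FG$, the set $\psi(L(FG))$ is semilinear, and a representation of it can be computed from $FG$.
\end{theorem}
\begin{proof}
Following \cite{Psh}, \emph{squeeze} a hypergraph by identifying all attachment vertices of each inert hyperedge. Squeezing commutes with copying and with fusion. It also induces a bijection on connected components that preserves their hyperedges and labels. Hence replacing $Z$ by its squeezed version does not change $\psi(L(FG))$.

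After this replacement, each inert hyperedge is attached to a single vertex. So every member of $\mathcal Y(FG)$ has exactly one vertex. Lemma~\ref{lem_enc} with $U=\{u\}$ gives
\[
\psi(L(FG))=\{\psi(Y(n))\mid n\in\Acyc(\mathcal S(Z,U)),\ \rt_u(n)=1,\ Y(n)\text{ has a marker}\}.
\]
By Lemma~\ref{lem_aut}, the set $\Acyc(\mathcal S(Z,U))$ is effectively semilinear. The other two conditions are linear constraints on $n$, and the map $n\mapsto\psi(Y(n))$ is linear. The closure properties of semilinear sets complete the proof.
\end{proof}

\begin{corollary}
No fusion grammar generates exactly the complete graphs, or exactly the square grids. It is decidable whether a grammar without markers and connectors generates a finite language.
\end{corollary}
\begin{proof}
The numbers of edges in either family form an infinite set with unbounded gaps, and such a set is not semilinear. A language of connected hypergraphs over a finite alphabet is finite if and only if its Parikh image is finite.
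\end{proof}

\section{Discussion and Conclusion}\label{sec_concl}

Fusion grammars generate graphs of unbounded treewidth. Theorem~\ref{th_narrow} shows that this freedom does not affect which multisets of components can be assembled under finitely many connectivity requirements. This explains both decidability and semilinearity, and it removes the restrictions on markers, connectors and disconnections made in \cite{Psh}.

The main question left open is whether MEM is in NEXPTIME and, for a fixed grammar, in NP. We conjecture that it is. Our algorithm already guesses a count vector of the right size. What is missing is a short certificate that this vector belongs to $\Acyc(\mathcal S)$, to replace the sum \eqref{eq_count}. The cuts in Theorem~\ref{th_narrow} have polynomial size, but the groups between them may be exponentially large, and we have no succinct description of the links inside them. Such a description, checkable for acyclicity in time polynomial in $s+\log(|n|+2)$, would prove the conjecture.

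\end{document}
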